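\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\conv}{conv}
\newcommand{\subp}[1]{\subsubsection*{\bf #1}}

\begin{document}

\title[Fractional Helly for separable convexity spaces]{A short proof of the fractional Helly theorem for separable convexity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convexity space is \emph{separable} if each of its convex sets is an intersection of halfspaces. Extending a theorem of B\'ar\'any and Matou\v{s}ek on convex lattice sets, Holmsen and Pat\'akov\'a proved that a separable space with bounded Radon number, whose halfspaces have dual VC-dimension $d$, has fractional Helly number at most $d+1$. We give a short proof that uses one random sample, centerpoints, and the Sauer--Shelah lemma. It needs no colorful Helly theorem, no hypergraph supersaturation, and no earlier fractional Helly theorem.
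\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subp{The fractional Helly property}
Call a family of sets \emph{intersecting} if its members share a point. Katchalski and Liu \cite{katch-liu} showed that if a positive fraction of the $(d+1)$-tuples in a finite family of convex sets in $\mathbb{R}^d$ are intersecting, then some point lies in a positive fraction of the sets.

The same question can be asked of any set system $\mathcal{C}$ \cite{akmm}. Its \emph{fractional Helly number} is the least $k$ such that for each $\alpha\in(0,1)$ there is a $\beta>0$ with the following property: whenever $F\subset\mathcal{C}$ is finite, $|F|\geq k$, and at least $\alpha\binom{|F|}{k}$ of the $k$-element subfamilies of $F$ are intersecting, some point lies in at least $\beta|F|$ members of $F$.

\subp{Convex lattice sets}
For the traces of convex sets on $\mathbb{Z}^d$, Helly's theorem requires $2^d$-tuples \cite{JPD}. Nevertheless, B\'ar\'any and Matou\v{s}ek \cite{lattice} proved that their fractional Helly number is $d+1$, and Holmsen and Pat\'akov\'a \cite{HP} found abstract conditions that account for this. The aim of this note is a simpler proof of the Holmsen--Pat\'akov\'a theorem.

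\subsection{The main result}
Our terminology follows \cite{HP}.

\subp{Convexity spaces}
A \emph{convexity space} is a pair $(X,\mathcal{C})$, where $X$ is a nonempty set and $\mathcal{C}\subset 2^X$ contains $\emptyset$ and $X$ and is closed under intersections and nested unions. The sets in $\mathcal{C}$ are \emph{convex}, and $\conv(Y)$ is the smallest convex set containing $Y$. The \emph{Radon number} is the least $r$ such that every set of $r$ points can be split into two parts whose convex hulls meet.

\subp{Separability}
A convex set with convex complement is a \emph{halfspace}. The space is \emph{separable} if, whenever a point $x$ lies outside a convex set $C$, some halfspace contains $C$ but not $x$.

\subp{Dual VC-dimension}
A finite family $\Gamma$ of sets divides the ground set into nonempty \emph{regions}, two points being in the same region when they belong to the same members of $\Gamma$. The \emph{dual shatter function} $\pi^*(n)$ of a set system is the largest number of regions formed by at most $n$ of its members. The \emph{dual VC-dimension} is the largest $n$ with $\pi^*(n)=2^n$.

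\begin{theorem}[Holmsen--Pat\'akov\'a]\label{main}
If a separable convexity space has finite Radon number and its halfspaces have dual VC-dimension $d$, then its fractional Helly number is at most $d+1$.
\end{theorem}

\subsection{Consequences and relations to earlier work}

\subp{The original proof}
As explained in \cite{HP}, Theorem \ref{main} contains the B\'ar\'any--Matou\v{s}ek theorem, and it bounds the fractional Helly number of a separable space with Radon number $r$ by $2^r$. Keller and Smorodinsky \cite{KS} have since applied it to selection lemmas and $(p,q)$-theorems.

The only earlier proof we know is that of \cite{HP}, which follows the plan of \cite{lattice}. A centerpoint argument and an iterated use of the Erd\H{o}s--Simonovits theorem \cite{ErdSim} give a weak colorful Helly theorem. Another use of supersaturation then produces many intersecting tuples of a large fixed size. The proof ends by invoking the fractional Helly theorem of Holmsen and Lee \cite{holmsen-lee}, which itself rests on a colorful Helly theorem and on Holmsen's theorem on large cliques in hypergraphs \cite{holmsen}.

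We keep two things from that proof: the use of centerpoints, and the choice of one point in each intersecting tuple. The only results we quote are Levi's theorem and the Sauer--Shelah lemma.

\subp{Matou\v{s}ek's theorem}
Matou\v{s}ek \cite{mato-vc} proved that a set system with $\pi^*(n)=o(n^k)$ has fractional Helly number at most $k$. He did so by counting the regions formed by a random sample of the sets, and we borrow this strategy. It does not apply directly, since $m$ convex sets may form $2^m$ regions. Our observation is that, unless some point lies in many members of the family, each sampled set can be replaced by $O(\log m)$ halfspaces. The gap between $m^d$ and $m^{d+1}$ absorbs the logarithm.

\subp{Centerpoints and weak nets}
We find these halfspaces by cutting repeatedly at centerpoints. This is the idea of the cutting plane method of Levin \cite{levin} and Newman \cite{newman}. Closely related iterations occur in the work of Moran and Yehudayoff \cite{moran} and of Har-Peled and Jones \cite{HJ} on weak $\varepsilon$-nets and their variants, and Proposition \ref{cutting} below is a crude form of their constructions.

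\subp{The dependence on $\alpha$}
Theorem \ref{main} does not specify $\beta$, and our proof makes no attempt to keep it large. A closing remark, not needed for the theorem, shows that quoting one more result gives $\beta=\Omega_{r,d}(\alpha^{(d+1)r^2+2})$ for Radon number $r$. It also extends the theorem to $k$-tuples whenever the halfspaces satisfy Matou\v{s}ek's condition $\pi^*(n)=o(n^k)$.

\section{Proof of the main result}\label{sec:main}

From now on $(X,\mathcal{C})$ is a separable convexity space with Radon number $r$. A family of halfspaces \emph{separates $C$ from $P$} if all of them contain $C$ and each point of $P$ lies outside at least one of them. The following proposition is proved in Section \ref{sec:cutting}. What matters is that the set $Q(P)$ depends on $P$ alone.

\begin{prop}\label{cutting}
Let $N\geq 2$. To every $P\subset X$ with $|P|\leq N$ one can assign a set $Q(P)\subset X$ with $|Q(P)|\leq 2^N$, such that every convex set disjoint from $Q(P)$ is separated from $P$ by at most $\lceil r\ln N\rceil$ halfspaces.
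\end{prop}

We count regions with the dual form of the Sauer--Shelah lemma \cite{sauer,shelah}; see also \cite[Chapter 10]{mato}.

\begin{lemma*}[Sauer--Shelah]
A set system of dual VC-dimension $d$ satisfies $\pi^*(n)\leq\sum_{j=0}^d\binom{n}{j}\leq (n+1)^d$ for all $n$.
\end{lemma*}

\begin{proof}[Proof of Theorem \ref{main} (assuming Proposition \ref{cutting})]
Let $k=d+1$ and $\alpha\in(0,1)$. For $m>k$ put $N=\binom{m}{k}$ and $t=\lceil r\ln N\rceil$. The halfspaces satisfy $\pi^*(mt)\leq(mt+1)^d=O((m\log m)^d)$, while $N$ has order $m^{d+1}$. So we can fix $m$, depending only on $\alpha$, $d$ and $r$, such that
\begin{equation}\label{eq:m}
\pi^*(mt)\leq \alpha N/2.
\end{equation}

Let $F\subset\mathcal{C}$ be a finite family with $|F|\geq k$ and at least $\alpha\binom{|F|}{k}$ intersecting $k$-tuples, and let $\beta|F|$ be the largest number of members of $F$ with a common point. We show that $\beta\geq\alpha/(m2^{N+1})$.

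Mark one point for each nonempty intersection of members of $F$. Then draw $C_1,\dots,C_m$ from $F$, uniformly and independently. Let $E$ be the collection of $k$-element sets $e\subset[m]$ with $\bigcap_{i\in e}C_i\neq\emptyset$, and for $e\in E$ let $x_e\in\bigcap_{i\in e}C_i$ be the point marked for this intersection. Each $e$ belongs to $E$ with probability at least $\alpha$. (Repetitions only help: adding random members to $\{C_i:i\in e\}$ until it has $k$ distinct ones gives a uniformly random $k$-element subfamily of $F$.) Thus $\mathbb{E}|E|\geq\alpha N$. Put
\[
P_i=\{x_e : e\in E,\ i\notin e\},
\]
and call the sample \emph{good} if $C_i\cap Q(P_i)=\emptyset$ for every $i\in[m]$.

The set $Q(P_i)$ is determined by the sets $C_j$ with $j\neq i$. Once these are fixed, each of its at most $2^N$ points lies in $C_i$ with probability at most $\beta$. Hence the sample fails to be good with probability at most $m2^N\beta$.

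Suppose the sample is good. For each $i$, Proposition \ref{cutting} gives at most $t$ halfspaces separating $C_i$ from $P_i$, so at most $mt$ halfspaces in all. Given distinct $e,e'\in E$, choose $i\in e\setminus e'$. Then $x_e\in C_i$ and $x_{e'}\in P_i$, so one of our halfspaces contains $x_e$ but not $x_{e'}$. Distinct members of $E$ therefore give points in distinct regions, and $|E|\leq\alpha N/2$ by \eqref{eq:m}.

Since $|E|\leq N$ for every sample, we conclude that
\[
\alpha N\;\leq\;\mathbb{E}|E|\;\leq\;\alpha N/2+N\cdot m2^N\beta,
\]
that is, $\beta\geq\alpha/(m2^{N+1})$.
\end{proof}

\section{Auxiliary results}

The Radon number enters the proof of Theorem \ref{main} only through the following classical fact \cite{levi}.

\begin{theorem*}[Levi]
In a convexity space with Radon number $r$, a finite family of convex sets is intersecting if all its subfamilies with fewer than $r$ members are.
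\end{theorem*}

The usual derivation of Rado's centerpoint theorem \cite{rado} from Helly's theorem now applies. This is well known in convexity spaces; compare \cite{moran}, the proof of \cite[Lemma 5]{HP}, and \cite[Lemma 5.1]{CHJL}.

\begin{lemma}\label{center}
For every nonempty finite $A\subset X$ there is a point $c(A)\in X$ that belongs to every convex set containing more than $(1-\frac1r)|A|$ points of $A$.
\end{lemma}

\begin{proof}
Consider the sets $B\subset A$ with $|B|>(1-\frac1r)|A|$. Each omits fewer than $|A|/r$ points of $A$, so any $r$ or fewer of them share a point. By Levi's theorem, all the sets $\conv(B)$ have a common point $c(A)$. A convex set containing such a $B$ contains $\conv(B)$, and hence $c(A)$.
\end{proof}

\section{Proof of Proposition \ref{cutting}}\label{sec:cutting}

Let $Q(P)=\{c(A):\emptyset\neq A\subset P\}$, and let $C$ be a convex set disjoint from $Q(P)$. For every nonempty $A\subset P$, separability gives a halfspace $\gamma$ containing $C$ but not $c(A)$. By Lemma \ref{center},
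\begin{equation}\label{eq:cut}
|A\cap\gamma|\leq\left(1-\tfrac1r\right)|A|.
\end{equation}
Start with $A=P$, replace $A$ by $A\cap\gamma$, and repeat until $A$ is empty. The halfspaces used separate $C$ from $P$. There are at most $t=\lceil r\ln N\rceil$ of them, because $(1-\frac1r)^tN<\exp(-t/r)N\leq 1$. This proves Proposition \ref{cutting}, and with it Theorem \ref{main}. \qed

\subsubsection*{Remark}
The refinements mentioned in the introduction follow from Matou\v{s}ek's $(p,q)$-theorem \cite[Theorem 4]{mato-vc}, in the following form. \emph{For $p\geq q\geq 2$ there is a $T(p,q)$ with this property: if a finite family of nonempty sets has dual VC-dimension less than $q$, and among any $p$ of its members some $q$ intersect, then some set of at most $T(p,q)$ elements meets all its members.}

Redefine $Q(P)$ to consist only of the points $c(A)$ with $A\subset P$ and $1\leq|A|\leq r^2$, so that $|Q(P)|\leq N^{r^2}$. Let $C$ be a convex set disjoint from $Q(P)$. Take the halfspaces containing $C$ as a ground set, and for $x\in P$ let $\Gamma_x$ consist of those that miss $x$. By \eqref{eq:cut} with $|A|=1$, each $\Gamma_x$ is nonempty. By \eqref{eq:cut} with $|A|=r^2$, among any $r^2$ of the sets $\Gamma_x$ some $r$ intersect. No $r$ of them form $2^r$ regions, since every bipartition of the corresponding $r$ points would then be cut out by a halfspace, contrary to the definition of $r$. Hence at most $T(r^2,r)$ halfspaces separate $C$ from $P$.

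We may therefore run the proof in Section \ref{sec:main} with the constant $t=T(r^2,r)$ and with $N^{r^2}$ in place of $2^N$. For any $k$ such that $\pi^*(n)=o(n^k)$, condition \eqref{eq:m} holds for large $m$, and we obtain $\beta\geq\alpha/(2mN^{r^2})$. So the fractional Helly number is at most $k$. When the dual VC-dimension is $d$ and $k=d+1$, we can take $m=O_{r,d}(1/\alpha)$, which gives $\beta=\Omega_{r,d}(\alpha^{(d+1)r^2+2})$.

\end{document}
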